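\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Polymatroid Greedoids Have No Good Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{matroidal prerequisite system (MPS)} uses a matroid and a poset to decide which sequences of decisions are feasible. When some decisions are hidden, the words on the remaining letters form a \emph{polymatroid greedoid}, and every polymatroid greedoid arises this way. Korte and Lov\'asz introduced this class in 1985. It has since been open how to tell, from the feasible words alone, whether a greedoid belongs to it.

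We resolve this problem in the negative. Recognizing polymatroid greedoids is $\NEXP$-complete when the greedoid is given by its flats, that is, by a finite automaton. Hence, with no complexity assumption, the problem lies in neither $\NP$ nor $\coNP$, and no efficiently recognizable list of excluded minors, finite or infinite, describes the class. In contrast, an MPS can be recognized in polynomial time. We also find the rank at which the difficulty begins. For a greedoid given by the list of its feasible words, recognition takes polynomial time up to rank four and is $\NP$-complete in every fixed rank from five on. The proofs pass through a basic question about matroids: are given sets flats of some matroid of given rank? We show that this question is $\NEXP$-complete, and $\NP$-complete already in rank four.
\end{abstract}

\section{Introduction}\label{sec:intro}

To use a structure in optimization, one must first be able to tell that a problem has it. For matroids this is settled by the exchange axiom, which mentions only the feasible sets. Streit and Garg~\cite{SG26} recently proposed the \emph{matroidal prerequisite system (MPS)}, in which a poset lists the prerequisites of each decision and the span of a matroid says when they have been met. They give approximation algorithms for this model, and they show that it too has an intrinsic description: an MPS is the same thing as an optimistic interval greedoid whose flat supports are closed under intersection.

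A prerequisite, however, need not be one of the decisions we observe. Prim's algorithm selects only edges, yet whether an edge may be selected depends on which \emph{vertices} have been reached. Its language need not be an MPS, although it becomes one after adding letters. We are thus led to ask which languages can be explained by hidden prerequisites. By Proposition~\ref{prop:hidden}, these are exactly the \emph{polymatroid greedoids} of Korte and Lov\'asz~\cite{KL85}, meaning the languages
\begin{equation}\label{eq:rep}
\Lambda=\{x_1\ldots x_k\in\Sigma^*\mid \rho(\{x_1,\ldots,x_i\})=i\text{ for all }i\le k\}
\end{equation}
defined by an integer polymatroid rank function $\rho$, called a \emph{representation}. The definition refers to values of $\rho$ that the language does not reveal. Replacing it by a condition on the language itself is a problem that goes back to~\cite{KL85}. Several necessary conditions are known, and none of them is sufficient (see Section~\ref{sec:related}).

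Our main contribution is a proof that no efficiently checkable condition can do this. To state it, we must say how a greedoid is presented. The \emph{flats} of a greedoid are the classes of words that have the same feasible extensions. They are therefore the states of the minimal automaton of the language, and we take an automaton as the input.

\begin{mresult}\label{mr:nexp}
It is $\NEXP$-complete to decide whether a greedoid, given by an automaton, is a polymatroid greedoid (equivalently, a restriction of an MPS). This holds even for optimistic interval greedoids. In particular, the problem lies in neither $\NP$ nor $\coNP$.
\end{mresult}

The last sentence is unconditional. A \emph{good characterization}, in the sense of Edmonds, provides efficiently checkable certificates for both membership and non-membership, and here neither kind exists. Corollary~\ref{cor:minors} draws the consequences for excluded minors and for axioms. The result also shows how much the third condition in the description of an MPS achieves. With it, recognition takes polynomial time (Remark~\ref{rem:mps}). Without it, recognition is as hard as guessing the whole table of a representation.

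One may wonder whether the hardness is due to large rank, or to an automaton being shorter than the list of feasible words. In fixed rank the two presentations are polynomially equivalent, and we obtain a dichotomy.

\begin{mresult}\label{mr:rank}
Fix $N$, and consider greedoids of rank $N$ given by the list of their feasible words. Recognizing polymatroid greedoids takes polynomial time if $N\le4$ and is $\NP$-complete if $N\ge5$.
\end{mresult}

Both hardness proofs go through the following question: given sets $H_1,\ldots,H_K$ and an integer $R$, is there a matroid of rank at most $R$ in which every $H_j$ is a flat? We build a greedoid of rank $R+1$ in which the elements of the matroid can appear only in the last two positions of a word. The language then records the sets $H_j$ and nothing else about the matroid. For Main Result~\ref{mr:nexp}, we show that polynomially many prescribed ranks can force exponentially many contractions of a polymatroid each to solve an integer program, and can dictate which contractions must agree on which unknowns. For Main Result~\ref{mr:rank}, we encode a matching cut of a graph by two planes that meet in a line.

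Throughout, representations are integral, as in~\cite{KL85,SG26}. Our reductions use this, and we make no claim about the real-valued representations considered in~\cite{SG24}. We also leave open the exact complexity when the rank is unbounded and all feasible words are listed.

\paragraph{Overview}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:flats} relates polymatroid greedoids first to prerequisite systems and then, in Theorem~\ref{thm:transfer}, to matroids with prescribed flats. Section~\ref{sec:nexp} proves Main Result~\ref{mr:nexp}. Section~\ref{sec:fixed} gives the algorithm for rank four and the reduction for rank five, which together prove Main Result~\ref{mr:rank}.

\section{Related Work}\label{sec:related}

Korte and Lov\'asz~\cite{KL85} showed that polymatroid greedoids have the local poset property, and characterized that larger class by excluded minors; see also~\cite[Ch.~7]{KLS91}. Streit and Garg~\cite{SG24} added the necessary condition of optimism. Adapting an example from~\cite{KL88}, they showed that the two conditions together are still not sufficient. They also characterized the subclass of \emph{strong} polymatroid greedoids, which~\cite{SG26} identifies with the MPS. This is the closest work to ours. We know of no earlier hardness result for recognizing the full class.

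Negative answers to characterization problems have a precedent in the representability of matroids over fields, which V\'amos~\cite{Vam78} and Mayhew, Newman and Whittle~\cite{MNW18} showed cannot be axiomatized in natural logics. Our setting involves no field, and the obstruction comes from submodularity and integrality alone. Gluing two planes along a line, as we do in Section~\ref{subsec:five}, is also central to~\cite{MNW18}.

The least rank of a matroid having given sets as flats was studied by Deaett~\cite{Dea18}, as a matroid version of the minimum rank of a zero--nonzero pattern. Extending a partial function to a real submodular function was studied by Seshadhri and Vondr\'ak~\cite{SV14} and by Bhaskar and Kumar~\cite{BK20}. We use the familiar device of adding a steeply submodular function to absorb a bounded perturbation. The step in Theorem~\ref{thm:transfer} that lowers certain sets to hyperplanes is modeled on the usual construction of paving matroids~\cite{Oxl11}.

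\section{Preliminaries}\label{sec:prelim}

We write $X+y$ for $X\cup\{y\}$, $X-y$ for $X\setminus\{y\}$, and $[n]$ for $\{1,\ldots,n\}$. The set of letters of a word $\alpha$ is $\widetilde\alpha$.

\paragraph{Submodularity}
For $f:2^V\to\Z$, the \emph{marginal} of $y$ at $X$ is $(f/X)(y)\triangleq f(X+y)-f(X)$. The function is \emph{submodular} if marginals never increase as $X$ grows within $V-y$. Equivalently, for all distinct $s,t\notin X$,
\[
\partial_{s,t}f(X)\triangleq f(X+s)+f(X+t)-f(X+s+t)-f(X)\ge0 .
\]
A \emph{polymatroid rank function} $\rho$ is integral, monotone and submodular, with $\rho(\varnothing)=0$. Its \emph{span} is $\sigma_\rho(X)\triangleq\{y\mid\rho(X+y)=\rho(X)\}$, and a set equal to its span is \emph{closed}. Closed sets are closed under intersection. The closed sets of a matroid are its \emph{flats}.

\paragraph{Matroids from Polymatroids}
We use two standard constructions; see~\cite[Ch.~11]{Oxl11} and~\cite{Hel74}. First, let $b:2^E\to\Z$ be monotone and submodular. Then the sets $I$ such that $|J|\le b(J)$ for all nonempty $J\subseteq I$ are the independent sets of a matroid, which is said to be \emph{induced} by $b$.

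Second, given a polymatroid rank function $\rho$ on $V$, replace each $v\in V$ by a set $\widehat v$ of at least $\rho(v)$ copies, and let $\widehat Y\triangleq\bigcup_{v\in Y}\widehat v$. The \emph{natural matroid} on $\widehat V$ has rank function
\begin{equation}\label{eq:natural}
r(X)\triangleq\min_{Y\subseteq V}\ \rho(Y)+|X\setminus\widehat Y| .
\end{equation}
If $X\supseteq\widehat S$, then adding an element of $S$ to $Y$ does not increase this expression, so the minimum is attained at some $Y\supseteq S$. In particular $r(\widehat S)=\rho(S)$.

\paragraph{Greedoids}
A \emph{greedoid} on a finite alphabet $\Sigma$ is a nonempty, prefix-closed language $\Lambda$ of words without repeated letters, in which for all $\alpha,\beta\in\Lambda$ with $|\beta|>|\alpha|$ there is $x\in\widetilde\beta$ with $\alpha x\in\Lambda$. Its words are \emph{feasible}, the longest are \emph{basic}, and their length is the \emph{rank}. A letter $x$ is a \emph{continuation} of $\alpha$ if $\alpha x\in\Lambda$, and a \emph{loop} if it occurs in no feasible word.

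The greedoid is an \emph{interval greedoid} if, for $\alpha,\beta$ as above, some subword $\beta'$ of $\beta$ has $\alpha\beta'\in\Lambda$ and $|\alpha\beta'|\ge|\beta|$. It is \emph{optimistic} if every nonloop is a continuation of some prefix of every basic word. The \emph{restriction} to $\Sigma'\subseteq\Sigma$ keeps the words over $\Sigma'$. A \emph{minor} is a restriction of a contraction $\Lambda/\alpha\triangleq\{\beta\mid\alpha\beta\in\Lambda\}$, where $\alpha\in\Lambda$. Our automata are deterministic, have partial transition functions, and accept in every state.

Loops do not affect whether a representation exists, since they can be deleted or given rank zero. In a loopless greedoid, the spans of feasible words can be read off the language. For $\alpha\in\Lambda$, let $\kappa(\alpha)$ be the set of letters that are a continuation of some proper prefix of $\alpha$ but not of $\alpha$. We call the sets $\kappa(\alpha)$ \emph{visible}. They are the flat supports of~\cite{SG26} when a representation exists.

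\begin{lemma}\label{lem:visible}
Let $\rho$ represent a loopless greedoid $\Lambda$.
\begin{enumerate}
\item For all $\alpha\in\Lambda$ we have $\sigma_\rho(\widetilde\alpha)=\kappa(\alpha)$.
\item The span of a union of visible sets is visible. In particular, $\Sigma$ is visible and $\rho(\Sigma)$ is the rank of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every letter $x$ occurs in a feasible word, so $\rho(x)\ge1$. Along the prefixes of $\alpha$, the marginal of $x$ never increases. It drops by at most one per step, because each step raises $\rho$ by one. So it ends at zero exactly when it equals one at some proper prefix and not at $\alpha$. This gives 1.

For 2, take $\alpha,\beta\in\Lambda$. Append the letters of $\beta$ to $\alpha$ in order, skipping those already spanned. When a letter is appended, its predecessors in $\beta$ are spanned, so its marginal is at most one, and hence exactly one. The result is a feasible word with span $\sigma_\rho(\widetilde\alpha\cup\widetilde\beta)$. Finally, every letter lies in some visible set, so some feasible word spans $\Sigma$. Its length is $\rho(\Sigma)$, and no feasible word is longer.
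\end{proof}

\section{Hidden Prerequisites and Prescribed Flats}\label{sec:flats}

We first justify the interpretation given in Section~\ref{sec:intro}. We then build the greedoids used in both of our hardness proofs.

\subsection{Restrictions of Prerequisite Systems}

Take a loopless matroid with rank function $r$ and a poset on the same alphabet. Consider the words $x_1\ldots x_k$ of distinct letters that form an independent set, and in which every prerequisite of $x_i$ is spanned by $\{x_1,\ldots,x_i\}$. This language is an MPS if the span of each of its words is an order ideal. Streit and Garg~\cite[Secs.~4.1 and~4.2]{SG26} prove that an MPS is a greedoid represented by $X\mapsto r(\mathop{\downarrow}X)$, where $\mathop{\downarrow}X$ is the ideal generated by $X$.

\begin{proposition}\label{prop:hidden}
A greedoid is a polymatroid greedoid if and only if it is a restriction of an MPS.
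\end{proposition}
\begin{proof}
Restricting a representation gives a representation of the restriction. Conversely, let $\rho$ represent $\Lambda$. We may assume that no letter has rank zero, since adding $2$ to $\rho(X)$ for each such letter in $X$ does not change the language. Form the natural matroid with exactly $\rho(x)$ copies of each $x$, and regard $x$ as one of its own copies. Make the other copies the prerequisites of $x$. Then $r(\mathop{\downarrow}X)=\rho(X)$ for all $X\subseteq\Sigma$, so it suffices to check that we have defined an MPS.

Let $\alpha$ be a word of this system whose span contains $x\in\Sigma$. If $x\in\widetilde\alpha$, then its prerequisites are spanned by definition. Otherwise, any $Y$ attaining the minimum in Eq.~\ref{eq:natural} for $\widetilde\alpha+x$ must contain $x$. The same $Y$ then gives $r(\widetilde\alpha\cup\widehat x)=r(\widetilde\alpha)$. So the span of $\alpha$ is an ideal.
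\end{proof}

\subsection{A Greedoid for Every Family of Sets}\label{subsec:construction}

\begin{definition}[Flat System]
A \emph{flat system} $(E,\cH,R)$ consists of a finite set $E$, an integer $R\ge2$ written in unary, and a family $\cH=\{H_1,\ldots,H_K\}$ of $K\ge2$ distinct proper subsets of $E$, one of which is empty. It is \emph{realizable} if some matroid on $E$ of rank at most $R$ has every $H_j$ as a flat.
\end{definition}

Fix a flat system. Let $\Sigma$ consist of $E$ and the \emph{chain letters} $c_{j,t}$ for $j\in[K]$ and $t\in[R]$. Our states are the following subsets of $\Sigma$:
\begin{align*}
B_{j,t}&\triangleq\{c_{j,1},\ldots,c_{j,t}\}\quad(0\le t<R),&
B_{j,R}&\triangleq\{c_{j,1},\ldots,c_{j,R}\}\cup H_j,\\
T_t&\triangleq B_{1,t}\cup\cdots\cup B_{K,t}\quad(1\le t<R),&
T_R&\triangleq\Sigma .
\end{align*}
All $B_{j,0}$ are the same empty state. Give $B_{j,t}$ \emph{height} $t$ and $T_t$ height $t+1$. Height increases strictly with inclusion. Say that $F'$ \emph{covers} $F$, written $F\prec F'$, if $F\subset F'$ and the heights differ by one. The covers are
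\[
B_{j,t}\prec B_{j,t+1},\qquad B_{j,t}\prec T_t,\qquad T_t\prec T_{t+1},
\]
and two distinct covers of a state $F$ intersect in $F$.

The automaton starts at the empty state. Whenever $F\prec F'$, it moves from $F$ to $F'$ on each letter of $F'\setminus F$. It is deterministic and has polynomial size. Let $\Lambda(E,\cH,R)$ be its language. Whether or not the system is realizable, this language passes the known tests below.

\begin{proposition}\label{prop:greedoid}
$\Lambda(E,\cH,R)$ is a loopless optimistic interval greedoid of rank $R+1$.
\end{proposition}
\begin{proof}
The state reached by a word contains its letters and has height equal to its length. So no letter repeats, and the basic words are those reaching $\Sigma$. Along a basic word, every letter enters the state at some step, and it is a continuation just before that step. This gives looplessness and optimism. For the interval property we use the following fact about states:
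\begin{equation}\label{eq:cover}
G\prec G',\quad G\subseteq F,\quad G'\not\subseteq F\ \implies\ G'\cap F=G,\text{ and some cover of $F$ contains $G'$.}
\end{equation}
This is clear if $G=F$, so let $G\subsetneq F$. If $F=B_{j,t}$, then either $G=\varnothing$ and $G'=B_{j',1}$ with $j'\ne j$, or $G=B_{j,t'}$ and $G'=T_{t'}$ with $1\le t'<t$. In both cases the cover $T_t$ works. If $F=T_t$, then $G=B_{j,t}$ and $G'=B_{j,t+1}$ for some $j$, and the cover $T_{t+1}$ works.

Now let $\alpha$ reach $F$, and let a longer word $\beta=x_1\ldots x_\ell$ pass through the states $G_0,\ldots,G_\ell$. Take the first $i$ with $G_i\not\subseteq F$. By Eq.~\ref{eq:cover}, $x_i\notin F$, and $\alpha x_i$ is feasible and reaches a state containing $G_i$. Repeat this until the state contains $G_\ell$. We have then appended a subword of $\beta$ and reached length at least $\ell$.
\end{proof}

\subsection{Representations and Realizations}

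\begin{theorem}\label{thm:transfer}
$\Lambda(E,\cH,R)$ is a polymatroid greedoid if and only if $(E,\cH,R)$ is realizable.
\end{theorem}
\begin{proof}
Suppose $\rho$ represents the greedoid. By Lemma~\ref{lem:visible}, $\rho(\Sigma)=R+1$. The same lemma shows that the word $c_{j,1}\ldots c_{j,R}$ has span $B_{j,R}$, because each letter of $B_{j,R}$ is a continuation of a proper prefix but not of the word, while every other letter is a continuation of the word. Each $x\in E$ is a nonloop that cannot begin a word, so $\rho(x)\ge2$.

Consider the matroid on $E$ induced by $\rho-1$. Its rank is at most $R$. Let $I\subseteq H_j$ be independent and let $x\in E\setminus H_j$. For nonempty $J\subseteq I$ we have $\rho(J+x)\ge\rho(J)+1\ge|J|+2$, since $B_{j,R}$ is closed. Together with $\rho(x)\ge2$, this shows that $I+x$ is independent. So each $H_j$ is a flat.

Conversely, let a matroid with rank function $r$ realize the system. It is loopless because $\varnothing\in\cH$. Associate with $c_{j,t}$ the space of real polynomials of degree at most $t$ that vanish at $j$. For a set $C$ of chain letters, let $h(C)$ be the dimension of the sum of their spaces. Then $h$ is a polymatroid rank function. If $t$ is the largest second index in $C\ne\varnothing$, then $h(C)=t$ when $C$ lies in one chain and $h(C)=t+1$ otherwise. Thus $h(C)$ is the height of the smallest state containing $C$. Define
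\[
g(X)\triangleq h(X\setminus E)+r(X\cap E)+\mathbf 1[X\cap E\ne\varnothing].
\]
This is a polymatroid rank function in which each $B_{j,R}$ is closed. For $j\ne j'$, the flats $H_j$ and $H_{j'}$ are distinct and proper, so their intersection has rank at most $R-2$. Hence
\begin{equation}\label{eq:small}
g(B_{j,R}\cap B_{j',R})=g(H_j\cap H_{j'})\le R-1 .
\end{equation}
Our representation is
\[
\rho(X)\triangleq
\begin{cases}
\min\{g(X),R\},&\text{if $X\subseteq B_{j,R}$ for some $j$},\\
\min\{g(X),R+1\},&\text{otherwise.}
\end{cases}
\]

The function $\rho$ is monotone and is at most the submodular function $\min\{g,R+1\}$. Call a set \emph{lowered} if the two differ on it. We check that $\rho(X)+\rho(Y)\ge\rho(X\cup Y)+\rho(X\cap Y)$. This is immediate if neither $X$ nor $Y$ is lowered, so let $X\subseteq B_{j,R}$ be lowered. Then $\rho(X)=R$. If $Y\subseteq B_{j,R}$, then $\rho(X\cup Y)=R$ and monotonicity suffices. Otherwise it is enough to show $\rho(Y)>\rho(X\cap Y)$, and there are three cases. If $\rho(Y)=g(Y)$, use that $Y$ has a letter outside the $g$-closed set $B_{j,R}$. If $\rho(Y)=R+1$, use $\rho(X\cap Y)\le R$. If $Y$ is lowered, use Eq.~\ref{eq:small}.

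It remains to compare the languages. Every state $F$ of height $k$ has $\rho(F)=k$. For $x\notin F$, we claim that $\rho(F+x)=k+1$ if $F$ has a transition on $x$, and $\rho(F+x)\ge k+2$ otherwise.
\begin{itemize}
\item If $k=R$, then the transition exists. The set $F+x$ lies in no $B_{j,R}$ and has $g(F+x)\ge R+1$, so $\rho(F+x)=R+1$.
\item If $k<R$ and $x$ is a chain letter, then $\rho(F+x)=h(F+x)$ is the height of the smallest state containing $F+x$.
\item If $k<R$ and $x\in E$, then $g(F+x)=k+2$. So $\rho(F+x)=k+2$, unless $F=B_{j,R-1}$ and $x\in H_j$ for some $j$. In exactly that case the transition exists and $\rho(F+x)=k+1$.
\end{itemize}
Finally, if $\alpha$ reaches $F$ and $\rho(\widetilde\alpha)=|\alpha|$, then $\widetilde\alpha$ spans $F$, so $\rho(\widetilde\alpha+x)=\rho(F+x)$ for every $x$. By induction on length, Eq.~\ref{eq:rep} defines the language of the automaton.
\end{proof}

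\section{Hardness in Unbounded Rank}\label{sec:nexp}

By Theorem~\ref{thm:transfer}, it suffices to prove that realizability is $\NEXP$-hard. We reduce from \emph{Dependency Quantified Boolean Formulas (DQBF)}:
\begin{quote}
\emph{Given a Boolean formula in universal variables $u_1,\ldots,u_m$ and existential variables $y$, each with a dependency set $D_y\subseteq[m]$, decide whether there are functions $y(u)$, each depending only on the coordinates in $D_y$, that satisfy the formula for all $u\in\{0,1\}^m$.}
\end{quote}
This problem is $\NEXP$-complete~\cite{PRA01}. We rewrite it as a system of equations, then as an extension problem for integer submodular functions, and finally as a flat system.

\subsection{Equations with Dependencies}

Introduce an existential variable, with dependency set $[m]$, for each gate of the formula. We may then assume that the formula is a conjunction of clauses, each having at most three literals on distinct variables, at least one of them existential. By adding two unused universal variables to every dependency set, we may also assume $|D_y|\ge2$.

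For $i\in[m]$, let $A_i\triangleq\{a_i^0,a_i^1\}$ be a pair of \emph{address letters}, which we call a \emph{level}. Let $A$ be the union of all levels and $A_D$ the union of those indexed by $D\subseteq[m]$. The \emph{address} of $u\in\{0,1\}^m$ is $Z_u\triangleq\{a_i^{u_i}\mid i\in[m]\}$.

Our unknowns are functions from $\{0,1\}^m$ to the nonnegative integers. For each existential $y$, take unknowns $x_y$ and $x_{\neg y}$ with dependency set $D_y$, and the equation $x_y+x_{\neg y}=1$. For a clause with existential literals $\ell_1,\ldots,\ell_e$, let $L$ contain $a_i^1$ for each of its literals $u_i$ and $a_i^0$ for each of its literals $\neg u_i$. Take a new unknown $x'$ with dependency set $[m]$, and the equation
\[
x'(u)+x_{\neg\ell_1}(u)+\cdots+x_{\neg\ell_e}(u)=e-1+|L\cap Z_u| .
\]
A nonnegative value $x'(u)$ exists exactly when the clause is satisfied at $u$.

Rename the unknowns $x_1,\ldots,x_n$ and their dependency sets $D_1,\ldots,D_n$. Each equation has the form
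\begin{equation}\label{eq:system}
\sum_{j\in J}x_j(u)=\tau_J(Z_u)\qquad\text{for all }u\in\{0,1\}^m,
\end{equation}
where $|J|\ge2$ and $\tau_J(Z)=b_J+|L_J\cap Z|$ lies in $\{0,1,2\}$ for all $Z\subseteq A$. Distinct equations have distinct sets $J$. The system has a solution respecting the dependency sets if and only if the DQBF is true, and every solution takes values in $\{0,1,2\}$.

\subsection{Extending a Submodular Function}

We begin by encoding the equations at a single address. Let $Q\triangleq\{p_1,q_1,\ldots,p_n,q_n\}$ be new letters, and let $P_J\triangleq\{p_j\mid j\in J\}$. Call $\varnothing$, $Q$, $\{q_j\}$ and $\{p_j,q_j\}$ the \emph{null sets}. For a nonnegative vector $x$, the directed cut function
\[
g_x(P)\triangleq\sum_{j:\ p_j\in P,\ q_j\notin P}x_j
\]
is submodular on $Q$ and vanishes on the null sets. The following is a partial converse.

\begin{claim}
Let $g$ be submodular on $Q$ and vanish on the null sets, and let $x_j\triangleq g(\{p_j\})$. Then $x_j\ge0$ for all $j$, and $g(P_J)=\sum_{j\in J}x_j$ for all $J\subseteq[n]$.
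\end{claim}
\begin{proof}
We have $x_j=\partial_{p_j,q_j}g(\varnothing)\ge0$, and $g(P_J)\le\sum_{j\in J}x_j$ by submodularity. Now grow $P_J$ to $Q$. Adding $q_j$ for $j\in J$ changes $g$ by at most $(g/\{p_j\})(q_j)=-x_j$. Adding a pair $\{p_j,q_j\}$ with $j\notin J$ changes it by at most zero. So $0=g(Q)\le g(P_J)-\sum_{j\in J}x_j$.
\end{proof}

We want a submodular function $f$ on $V\triangleq Q\cup A$ such that $P\mapsto f(P\cup Z_u)$ solves the equations at $u$. Call $P\subseteq Q$ \emph{controlled} if it is a null set, with target $\tau_P\triangleq0$, or if it is $P_J$ for an equation $J$, with target $\tau_P\triangleq\tau_J$. No singleton $\{p_j\}$ is controlled. For sets that are not controlled, put $\tau_P\triangleq0$. Define
\[
D(P)\triangleq
\begin{cases}
\varnothing,&\text{if $P$ is controlled},\\
D_j,&\text{if }P=\{p_j\},\\
[m],&\text{otherwise.}
\end{cases}
\]
These are the levels at which we will allow a solution to influence the value of $P$.

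Write each $S\subseteq V$ as $P\cup Z$, with $P\subseteq Q$ and $Z\subseteq A$. Let $\phi_0(k)\triangleq-(2n+1-k)^2$, $\phi_1(k)\triangleq0$ and $\phi_2(k)\triangleq-(k+1)^2$, and set
\[
\phi(S)\triangleq\sum_{i=1}^m\phi_{|Z\cap A_i|}(|P|),\qquad
\psi(S)\triangleq-\bigl(|Z\cap A_{D(P)}|-|D(P)|\bigr)^2 .
\]
Both functions vanish when $Z$ is an address. Their role is to supply slack in every submodular inequality that the encoding does not use. With $W\triangleq2n(m^2+1)$, define
\begin{equation}\label{eq:f0}
f^\circ(S)\triangleq\tau_P(Z)+2n\,\psi(S)+W\phi(S).
\end{equation}

We prescribe these values on a family $\cF$ of polynomial size. It contains $V$. For each $P$ that is controlled or of the form $\{p_j\}$, each $i\notin D(P)$ and each $a\in A_i$, it contains
\begin{equation}\label{eq:anchors}
P,\qquad P+a,\qquad P\cup(A\setminus A_i),\qquad P\cup(A\setminus A_i)+a .
\end{equation}
All these sets are \emph{plain}, meaning that at most one level meets them in exactly one letter. A plain set can be emptied one letter at a time through plain sets, by finishing each level before starting the next. Add one such sequence to $\cF$ for each set above. Then every member of $\cF$ is plain, and every nonempty $S\in\cF$ has an element $v$ with $S-v\in\cF$.

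Finally, let $M\triangleq W+Wm(2n+1)^2$. This number is polynomially bounded, and $|f^\circ|\le M$.

\begin{lemma}\label{lem:extension}
If the system in Eq.~\ref{eq:system} has a solution, then some submodular $f:2^V\to\Z$ with $|f|\le M$ agrees with $f^\circ$ on $\cF$. Conversely, if any submodular $f:2^V\to\Z$ agrees with $f^\circ$ on $\cF$, then the system has a solution.
\end{lemma}
\begin{proof}
Let $x$ be a solution. If $P$ is not controlled and $Z\cap A_{D(P)}=Z_u\cap A_{D(P)}$ for some $u$, put $\pi(S)\triangleq g_{x(u)}(P)$. This does not depend on the choice of $u$, because $x$ respects the dependency sets. For all other $S$, put $\pi(S)\triangleq\tau_P(Z)$. Define
\[
f\triangleq\pi+2n\,\psi+W\phi .
\]
We have $0\le\pi\le2n$ and $-m^2\le\psi\le0$, so $|f|\le M$. A set $P$ that is not controlled has $|D(P)|\ge2$. Hence the first case in the definition of $\pi$ never applies to a plain set, and $f=f^\circ$ on $\cF$.

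We check that $\partial_{s,t}f(S)\ge0$. The bounds on $\pi$ and $\psi$ give $\partial_{s,t}(\pi+2n\psi)\ge-2W$, so we are done whenever $\partial_{s,t}\phi(S)\ge2$. Let $k\triangleq|P|$.
\begin{enumerate}
\item \emph{Both $s,t\in Q$.} Then $\partial_{s,t}\phi(S)$ is twice the number of levels with $|Z\cap A_i|\ne1$. If there is no such level, then $Z=Z_u$ for some $u$. In that case $f(P'\cup Z)=g_{x(u)}(P')$ for every $P'\subseteq Q$, including the controlled sets because $x$ is a solution. This function is submodular.
\item \emph{$s\in Q$ and $t\in A_i$.} Then $\partial_{s,t}\phi(S)$ equals $2(2n-k)+1$ if $Z\cap A_i$ is empty, and $2k+3$ otherwise. Both are at least $3$, since $k<2n$.
\item \emph{Both $s,t\in A_i$.} Then $\partial_{s,t}\phi(S)=-\phi_0(k)-\phi_2(k)\ge2$.
\item \emph{$s\in A_i$ and $t\in A_{i'}$ with $i\ne i'$.} Here $\partial_{s,t}\phi(S)=0$. If $i,i'\in D(P)$, then $2n\,\partial_{s,t}\psi(S)=4n$ and $\partial_{s,t}\pi(S)\ge-4n$. Otherwise, say $i\notin D(P)$. Then $\psi$ does not depend on $s$, and $\pi$ either does not depend on $s$ or is affine in $Z$. So $\partial_{s,t}f(S)=0$.
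\end{enumerate}

For the converse, let $f$ be integral and submodular and agree with $f^\circ$ on $\cF$. Take $P$, $i$ and $a$ as in Eq.~\ref{eq:anchors}. By Eq.~\ref{eq:f0}, the marginal of $a$ is the same at $P$ and at $P\cup(A\setminus A_i)$. By submodularity it is the same at every set between them:
\begin{equation}\label{eq:marginal}
\bigl(f/(P\cup Z)\bigr)(a)=\tau_P(\{a\})-\tau_P(\varnothing)-W\phi_0(|P|)\qquad\text{for all }Z\subseteq A\setminus A_i .
\end{equation}
Let $P$ be controlled. Then Eq.~\ref{eq:marginal} holds at every level, and $f(P)=\tau_P(\varnothing)+mW\phi_0(|P|)$. Adding the letters of $Z_u$ one at a time gives $f(P\cup Z_u)=\tau_P(Z_u)$.

So for each $u$, the claim applies to $P\mapsto f(P\cup Z_u)$. It shows that the integers $x_j(u)\triangleq f(Z_u+p_j)$ are nonnegative and satisfy Eq.~\ref{eq:system}. Lastly, let $i\notin D_j$. By Eq.~\ref{eq:marginal} with $P=\{p_j\}$, the letters $a_i^0$ and $a_i^1$ have the same marginal at $(Z_u\setminus A_i)+p_j$. Thus $x_j(u)$ does not depend on $u_i$.
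\end{proof}

\subsection{From Ranks to Flats}

It remains to express prescribed values by prescribed flats. A chain of flats below a set bounds its rank from below, and a chain above it bounds its rank from above. Define
\[
\rho^\circ(S)\triangleq f^\circ(S)-f^\circ(\varnothing)+(2M+1)|S|,\qquad R\triangleq\rho^\circ(V).
\]
Adding an element raises $\rho^\circ$ by at least one, so $0\le\rho^\circ\le R$, and $R$ is polynomially bounded. Take a new element $z$ and put $\rho^\circ(S+z)\triangleq R$ for all $S\subseteq V$. Give each $w\in V+z$ the copies $\widehat w\triangleq\{w^1,\ldots,w^R\}$, and let $E$ be the set of all copies.

A \emph{step} is a pair $(S,w)$ with $S\in\cF$ in which either $w=z$, or $w\in V\setminus S$ and $S+w\in\cF$. Let $\cH$ consist of the sets
\begin{equation}\label{eq:flats}
\widehat S\cup\{w^1,\ldots,w^t\},\qquad\text{for all steps $(S,w)$ and }0\le t<\rho^\circ(S+w)-\rho^\circ(S).
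\end{equation}
These are proper subsets of $E$, and they include $\varnothing$. So $(E,\cH,R)$ is a flat system, and it can be computed in polynomial time.

\begin{theorem}\label{thm:realizability}
Deciding whether a flat system is realizable is $\NEXP$-complete.
\end{theorem}
\begin{proof}
For membership, guess the table of a rank function. For hardness, we show that the system above is realizable exactly when the DQBF is true.

Let a matroid with rank function $r$ realize it. The set in Eq.~\ref{eq:flats} is a flat that omits $w^{t+1}$. Hence every step satisfies
\[
r(\widehat S\cup\widehat w)\ge r(\widehat S)+\rho^\circ(S+w)-\rho^\circ(S).
\]
Each $S\in\cF$ is reached from $\varnothing$ by steps, so $r(\widehat S)\ge\rho^\circ(S)$. The step $(S,z)$ and the bound $r(E)\le R$ give $r(\widehat S)\le\rho^\circ(S)$. Thus
\[
S\mapsto r(\widehat S)+f^\circ(\varnothing)-(2M+1)|S|
\]
is an integer submodular function on $V$ that agrees with $f^\circ$ on $\cF$. By Lemma~\ref{lem:extension}, the DQBF is true.

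Conversely, suppose the DQBF is true, and take $f$ from Lemma~\ref{lem:extension}. Then $\rho(S)\triangleq f(S)-f(\varnothing)+(2M+1)|S|$ is a strictly increasing polymatroid rank function on $V$ that agrees with $\rho^\circ$ on $\cF$. Extend it to $V+z$ by $\rho(S+z)\triangleq R$. Its natural matroid on $E$ has rank $R$.

Let $X$ be the set in Eq.~\ref{eq:flats} and let $e\in E\setminus X$. Taking $Y=S$ in Eq.~\ref{eq:natural} gives $r(X)\le\rho(S)+t$. To bound $r(X+e)$ from below, it suffices to consider $Y\supseteq S$.
\begin{itemize}
\item If $w\in Y$, then $\rho(Y)\ge\rho(S+w)>\rho(S)+t$.
\item If $w\notin Y$ and $e\notin\widehat Y$, then $t+1$ elements of $X+e$ lie outside $\widehat Y$.
\item If $w\notin Y$ and $e\in\widehat Y$, then $t$ elements lie outside $\widehat Y$, and $Y\supsetneq S$. This gives $\rho(Y)>\rho(S)$, because $\rho$ is strictly increasing on $V$ and $\rho(S)<R$.
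\end{itemize}
So $r(X+e)>r(X)$, and $X$ is a flat.
\end{proof}

\begin{proof}[Proof of Main Result~\ref{mr:nexp}]
Hardness follows from Theorems~\ref{thm:realizability} and~\ref{thm:transfer}. The instances are optimistic interval greedoids by Proposition~\ref{prop:greedoid}, and the equivalent formulation is Proposition~\ref{prop:hidden}. For membership in $\NEXP$, delete the loops. By Lemma~\ref{lem:visible}, a representation has values at most $|\Sigma|$, so its table can be guessed and checked in exponential time.

The nondeterministic time hierarchy theorem~\cite{SFM78} gives $\NP\ne\NEXP$, so the problem is not in $\NP$. If it were in $\coNP$, then $\NP\subseteq\NEXP\subseteq\coNP$. This would force $\NP=\coNP=\NEXP$, a contradiction.
\end{proof}

Polymatroid greedoids are closed under minors, since $X\mapsto\rho(X\cup\widetilde\alpha)-|\alpha|$ represents $\Lambda/\alpha$. So the class is defined by some list of excluded minors, but no such list can be made explicit.

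\begin{corollary}\label{cor:minors}
Suppose a greedoid is a polymatroid greedoid exactly when it has no minor in a class $\mathcal X$. Then no nondeterministic polynomial-time algorithm recognizes the automata of the members of $\mathcal X$. In particular, $\mathcal X$ contains infinitely many non-isomorphic greedoids. Moreover, no existential or universal second-order sentence about the states, letters and transitions of an automaton defines the polymatroid greedoids among all greedoids.
\end{corollary}
\begin{proof}
An automaton for a minor is obtained by moving the start state and deleting letters. So an algorithm for $\mathcal X$ would place our problem in $\coNP$. A finite class can be recognized in polynomial time. An existential second-order sentence would place the problem in $\NP$, and a universal one would place it in $\coNP$.
\end{proof}

\section{Fixed Rank}\label{sec:fixed}

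In fixed rank a representation has a short description. Call $(\cG,h)$ a \emph{ranked family} if the following hold:
\begin{enumerate}
\item $\cG\subseteq2^\Sigma$ contains $\varnothing$ and $\Sigma$ and is closed under intersection;
\item $h:\cG\to\Z$ is strictly increasing, with $h(\varnothing)=0$;
\item $h(X)+h(Y)\ge h(X\vee Y)+h(X\cap Y)$ for all $X,Y\in\cG$, where $X\vee Y$ is the smallest member containing $X\cup Y$.
\end{enumerate}
Assigning to each set the value of $h$ on the smallest member containing it gives a polymatroid rank function. The three conditions can be checked in time polynomial in $|\cG|$ and $|\Sigma|$.

Conversely, let $\rho$ represent a loopless greedoid of rank $N$. Its closed sets form a ranked family. Each is the span of at most $N$ letters, so there are at most $(|\Sigma|+1)^N$ of them. Thus recognition is in $\NP$ for every fixed $N$.

\subsection{Rank at Most Four}

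Up to rank four, a single candidate can be written down from the language. Let $\Lambda$ be loopless. Define $(\cG,h)$ to have the following members.
\begin{enumerate}
\item The visible sets $\kappa(\alpha)$, with $h=|\alpha|$.
\item The \emph{hidden lines}, with $h=2$. These are the intersections of two visible sets with $h=3$ that are not themselves visible.
\item The \emph{hidden planes}, with $h=3$. These are the unions $L\cup U$ of a hidden line $L$ and a visible set $U$ with $h(U)=1$, provided that no visible set with $h=3$ contains $L\cup U$.
\end{enumerate}

\begin{theorem}\label{thm:four}
A loopless greedoid of rank at most four is a polymatroid greedoid if and only if $(\cG,h)$ is a well-defined ranked family whose rank function represents it.
\end{theorem}
\begin{proof}
One direction is trivial, so let $\rho$ represent $\Lambda$. By Lemma~\ref{lem:visible}, visible sets are closed and have $h=\rho$. A closed set of rank at most one is visible. So is a closed set of rank two that contains a letter of rank one. A hidden line is closed and lies properly inside a closed set of rank three. It therefore has rank two, contains no letter of rank one, and has no closed subsets other than $\varnothing$ and itself. It follows that hidden planes have rank three. So $h=\rho$ on all of $\cG$, and $h$ is well defined.

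\emph{Intersections.} Take two incomparable members that are not hidden planes. Their intersection is closed. Either it has rank at most one and is visible, or both members have rank three and it is visible or a hidden line. Next, take a hidden plane $L\cup U$. Every member is a closed set or a union of two, so it meets $L$ in $\varnothing$ or $L$, and $U$ in $\varnothing$ or $U$. Its intersection with $L\cup U$ is thus again a member.

\emph{Monotonicity.} A proper superset of a closed set has larger rank. A hidden plane lies in no visible set of rank three and in no other hidden plane, so the only member properly containing it is $\Sigma$, which then has rank four.

\emph{Submodularity.} Let $X$ and $Y$ be incomparable members. If $h(X)=3$, then $h(X\vee Y)\le4$ and $h(X\cap Y)\le h(Y)-1$, as required. So assume that $h(X),h(Y)\le2$. If both are visible, then $\sigma_\rho(X\cup Y)$ is visible by Lemma~\ref{lem:visible}, and the inequality follows from that for $\rho$. Otherwise, say $X$ is a hidden line. Then $X\cap Y=\varnothing$, and we need $h(X\vee Y)\le2+h(Y)$. This is trivial if $h(Y)=2$, and follows from the definition of hidden planes if $h(Y)=1$.

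Let $\rho^*$ be the rank function of this ranked family. Then $\rho^*\ge\rho$, and $\rho^*(\widetilde\alpha)=|\alpha|$ for all $\alpha\in\Lambda$. Suppose $\alpha\in\Lambda$ and $\alpha x\notin\Lambda$. Either $x\in\kappa(\alpha)$, and then $\rho^*(\widetilde\alpha+x)=|\alpha|$, or $\rho^*(\widetilde\alpha+x)\ge\rho(\widetilde\alpha+x)\ge|\alpha|+2$. So $\rho^*$ represents $\Lambda$.
\end{proof}

\begin{remark}\label{rem:mps}
By~\cite{SG24,SG26}, a loopless greedoid of any rank is an MPS exactly when its visible sets alone form a ranked family that represents it. Given an automaton, compute $\kappa(\alpha)$ for one word $\alpha$ reaching each state. Check that these sets form a ranked family, and compare the automaton of that family with the input. This recognizes an MPS in polynomial time.
\end{remark}

\subsection{Rank Five}\label{subsec:five}

A \emph{matching cut} of a simple graph is a partition of its vertices into two nonempty sides such that each vertex has at most one neighbor on the other side. Deciding whether one exists is $\NP$-complete~\cite{Chv84}. It remains so when the cut must separate two given vertices $s$ and $t$. To see this, take one copy of the graph with terminals $(v_1,v_i)$ for each vertex $v_i\ne v_1$, and join the copies in series by identifying consecutive terminals.

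Given a graph with terminals $s$ and $t$, let $E$ consist of three points $p,q,z$, a point $x_e$ for each edge $e$, and three points $o_v,p_v,q_v$ for each vertex $v$. For each $v$, call the following sets \emph{lines}:
\[
\ell_v\triangleq\{p_v,q_v\}\cup\{x_e\mid e\ni v\},\qquad\{o_v,p,p_v\},\qquad\{o_v,q,q_v\}.
\]
Let $\cH$ consist of $\varnothing$, all singletons, the sets $\ell$ and $\ell+z$ for every line $\ell$, and the set $\ell_s+o_t$. The line through $p$ and $q$ is deliberately left unspecified. The points $x_e$ that a realization puts on it will form the cut.

\begin{lemma}\label{lem:cut}
$(E,\cH,4)$ is realizable if and only if the graph has a matching cut separating $s$ from $t$.
\end{lemma}
\begin{proof}
Take a realization, with span $\sigma$. It has no loops or parallel points, since $\varnothing$ and all singletons are flats. For each line $\ell$, the chain of flats $\ell\subsetneq\ell+z\subsetneq E$ shows that $\ell$ has rank two. Hence $\Pi_v\triangleq\sigma(\ell_v+o_v)$ has rank three and contains $p$ and $q$.

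Let $C$ be the set of edges $e$ with $x_e\in\sigma(\{p,q\})$. If two of them met at $v$, then $\ell_v$ would equal $\sigma(\{p,q\})$, although $p\notin\ell_v$. So $C$ is a matching. For an edge $e=vw$ outside $C$, we have $\Pi_v=\sigma(\{p,q,x_e\})=\Pi_w$. Also $\Pi_s\ne\Pi_t$, since otherwise the flat $\ell_s+o_t$ would equal $\Pi_s$ and contain $p$. Thus the vertices $v$ with $\Pi_v=\Pi_s$ form one side of a matching cut separating $s$ from $t$.

Conversely, given such a cut, we place the points in real projective $3$-space. Take two planes, one for each side, meeting in a line that we call the axis. Choose distinct points $p$ and $q$ on the axis. Give each vertex a \emph{foot} on the axis, different from $p$ and $q$, so that two vertices share a foot exactly when they are joined by a cut edge. This is possible because the cut edges form a matching.

Through the foot of each $v$, draw a line $L_v$ in the plane of its side, other than the axis, so that no three of these lines in one plane are concurrent. For each edge $e=vw$, let $x_e\triangleq L_v\cap L_w$. These points are distinct, and $x_e$ lies on $L_v$ only if $e\ni v$.

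Next, process the vertices one at a time, with $t$ last. Choose $o_v$ in the plane of $v$, and draw the lines from $o_v$ to $p$ and to $q$. Let $p_v$ and $q_v$ be the points where they meet $L_v$. By keeping $o_v$ off finitely many lines, we ensure the following. The three new points are distinct from each other and from all earlier points. They lie on no earlier line, except that $p_v,q_v\in L_v$. The two new lines contain no earlier point, except $p$ and $q$ respectively.

For $o_t$, also avoid every plane spanned by $L_s$ and an earlier point. Each such plane meets the plane of $t$ in a line, so this is possible. Then the plane spanned by $L_s$ and $o_t$ contains no earlier point off $L_s$. It also misses $p_t$ and $q_t$, since otherwise it would contain $p$ or $q$. Finally, choose $z$ outside all planes spanned by the other points. Every member of $\cH$ is a flat of this configuration.
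\end{proof}

\begin{proof}[Proof of Main Result~\ref{mr:rank}]
For $N\le4$, delete the loops and apply Theorem~\ref{thm:four}. The family $\cG$ has polynomial size, and the two languages can be compared on all words of length at most $N$.

For $N\ge5$, membership in $\NP$ was shown at the start of this section. By Lemma~\ref{lem:cut}, realizability is $\NP$-hard for $R=4$. To raise $R$ by one, add a new element $w$ and replace $\cH$ by $\{\varnothing\}\cup\{H+w\mid H\in\cH\}$. A realization of the old system gives one of the new by adding $w$ as a coloop, and a realization of the new system gives one of the old by contracting $w$. So realizability is $\NP$-hard for $R=N-1$. The greedoid $\Lambda(E,\cH,N-1)$ has rank $N$, so its feasible words can be listed in polynomial time. Theorem~\ref{thm:transfer} completes the proof.
\end{proof}

\end{document}
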